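\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Tangle Products and Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair proved that bridge number is superadditive under $n$-strand tangle product, up to an error of $n(10n-6)$, provided that the product sphere is c-incompressible and some minimal bridge sphere has distance at least three. We give a short proof, with the smaller error $n(8n-7)$. In place of an analysis of the saddles of the product sphere, we count the curves in which it meets one bridge sphere, and close up each factor along a spanning tree found in the bridge disks.
\end{abstract}
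\maketitle

\section{Introduction}

Schubert's formula $\beta(K_1\# K_2)=\beta(K_1)+\beta(K_2)-1$ determines the bridge number of a composite knot from those of its summands \cite{Schubert}; see also \cite{Schultens1}. One may ask how much of it survives when the decomposing sphere has more than two punctures. The case of four punctures is treated by Scharlemann and Tomova \cite{ST} and by Blair \cite{Blair1}. For $2n$ punctures, Blair \cite{Blair2} introduced the $n$-strand tangle product $K_1\ast_S K_2$, formed by deleting a trivial $n$-strand tangle from each of two links and gluing what is left along a sphere $S$. He observed that extra hypotheses are needed for a useful lower bound on its bridge number, and proved the following theorem with $n(10n-6)$ in place of $n(8n-7)$.

\begin{thm}\label{main}
Let $K=K_1\ast_S K_2$ be an $n$-strand tangle product of links. If $S$ is c-incompressible and $K$ has a minimal bridge sphere of distance at least three, then
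\[
\beta(K)\geq \beta(K_1)+\beta(K_2)-n(8n-7).
\]
\end{thm}

Since $8n-7<10n-6$, this contains the main theorem of \cite{Blair2}. The proof there minimizes the number of saddles of $S$, rules out inessential saddles, removable saddles and certain adjacent pairs and triples of saddles, bounds the number that remain by an induction on foliations, and finally cancels those one at a time. The proof below does none of this. All it needs to know about the position of $S$ is the following statement, proved in Section \ref{structure}.

\begin{thm}\label{curves}
Let $\Sigma$ be a bridge sphere of distance at least three for a link $K$, and let $S$ be a c-incompressible sphere with $2n$ punctures. Then $\Sigma$ can be isotoped to meet $S$ transversely in at most $4n-6$ curves if $n\geq 2$, and to miss $S$ if $n=1$.
\end{thm}

The main simplification comes in Section \ref{products}. The bridge sphere and its bridge disks cut $S^3$ into two balls that miss $K$. Since $S$ is incompressible, their trace on $S$ must connect all the punctures. A spanning tree in this trace is short by Theorem \ref{curves}, and its edges have one critical point each because they lie in bridge disks. Running the missing strands of $K_1$ and $K_2$ along the tree proves Theorem \ref{main}.

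Several ingredients are borrowed. Lemma \ref{sweep} is a standard sweep-out argument, close to the one with which Bachman and Schleimer bound distance by the complexity of an essential surface \cite[Section 5]{BS}; their bound is sharpened for punctured spheres in \cite{Jang}. The use of two adjacent annuli to contradict distance three comes from \cite{Blair2}, as does the closing of a factor with $n$ final maxima. Intersecting a surface with a complete system of disks is the method of Haken's lemma \cite[Chapter II]{Jaco}. The overall plan, to make the intersection curves essential and then build splittings of the pieces, parallels Schultens' work on Heegaard genus \cite{Schultens2}. We know of no earlier source for the spanning tree argument. Our proofs assume only the loop theorem and elementary facts about curves and trivial tangles. In particular, they use no result of \cite{Blair2} or \cite{BS}, and do not need to know that $K$ is prime or non-split.

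\section{Preliminaries}\label{prelim}

We work in the smooth category. The \textbf{bridge number} $\beta(K)$ is half the least number of critical points of the standard height function $h$ on a Morse representative of $K\subset S^3$. Surfaces are transverse to $K$, also during isotopies, and their points on $K$ are \textbf{punctures}. A \textbf{curve} in a surface is simple, closed and disjoint from the punctures. The \textbf{sides} of a curve in a sphere are the two open disks it bounds.

A \textbf{c-disk} is a disk with at most one puncture. Two c-disks with the same boundary have the same number of punctures, namely the mod $2$ linking number of that boundary with $K$. We refer to this as \textbf{parity}. A curve in a surface is \textbf{inessential} if it bounds a c-disk in the surface, and \textbf{essential} otherwise. A surface $S$ is \textbf{c-incompressible} if no essential curve in $S$ bounds a c-disk whose interior misses $S$.

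A \textbf{trivial tangle} $(H,T)$ is a ball $H$ with properly embedded arcs $T$ that cobound disjoint \textbf{bridge disks} with arcs in $\partial H$. If $\Delta$ is the union of these disks, then $H-(\partial H\cup\Delta)$ is an open ball. As the arcs of $T$ are unknotted, a sphere in $H$ with at most two punctures bounds a ball that meets $T$ in nothing or in one unknotted arc. Consequently, a properly embedded c-disk whose boundary is inessential in $\partial H$ is boundary parallel. Here and below, $T$ is required to be vertical in the region of parallelism.

A \textbf{$b$-bridge sphere} $\Sigma$ splits $(S^3,K)$ into trivial tangles $(H_+,T_+)$ and $(H_-,T_-)$ of $b$ arcs each. It is \textbf{minimal} if $b=\beta(K)$.

\begin{defin}
Let $\V_\pm$ be the set of essential curves in $\Sigma$ that bound disks in $H_\pm-T_\pm$. The \textbf{distance} $d(\Sigma)$ is the least $m$ for which there are essential curves $c_0,\dots,c_m$ in $\Sigma$, each disjoint from the next, with $c_0\in\V_+$ and $c_m\in\V_-$.
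\end{defin}

The next lemma is standard, and holds equally for $H_-$ and $\V_-$.

\begin{lemma}\label{annulus}
Let $c$ be an essential curve in a bridge sphere $\Sigma$.
\begin{enumerate}
\item If $c\cup c'$ bounds a properly embedded annulus $A\subset H_+-T_+$ that is not boundary parallel, then the side of $c$ containing $c'$ contains a curve of $\V_+$.
\item If $c$ bounds a c-disk in $H_+$, then each side of $c$ contains a curve of $\V_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c\in\V_+$, parallel copies of $c$ prove both statements. Assume that $c\notin\V_+$.

(1) The annulus $A$ is then incompressible in $H_+-T_+$. Choose bridge disks meeting it minimally. By the usual innermost disk and outermost arc swaps, they meet it only in spanning arcs of $A$. There is at least one such arc, since a ball contains no incompressible annulus. An outermost arc cuts off a subdisk of a bridge disk that misses $T_+$, and boundary compressing $A$ along this subdisk gives a disk $D\subset H_+-T_+$.

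The curve $\partial D$ lies in the annulus $Z\subset\Sigma$ between $c$ and $c'$. One side of $\partial D$ contains $c$, so has at least two punctures. The other side lies in $Z$ and contains all the punctures of $Z$. If $\partial D$ were inessential, then by parity $Z$ would have no punctures and $D$ would be parallel into $Z$, making $A$ parallel to $Z$. Hence $\partial D\in\V_+$.

(2) The c-disk has one puncture, and the arc of $T_+$ through it has one end on each side of $c$. Tube the disk along this arc to the chosen side. The result is an annulus in $H_+-T_+$ from $c$ to an inessential curve. It is not boundary parallel, because $c$ is essential, so (1) applies.
\end{proof}

\section{The Intersection Curves of a Punctured Sphere}\label{structure}

In this section $\Sigma$ is a bridge sphere for $K$ and $S$ is a punctured sphere.

\begin{lemma}\label{sweep}
If $d(\Sigma)\geq 2$, then $\Sigma$ can be isotoped to be transverse to $S$ and to satisfy
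\begin{itemize}
\item[$(\ast)$] every curve of $S\cap\Sigma$ that is inessential in $S$ is inessential in $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Shrink each of $H_\pm$ to a thin neighborhood of a star graph with one leaf on each arc of $T_\pm$, so that it meets $S$ only in unpunctured disks. The region between these neighborhoods is a product $\Sigma\times[-1,1]$ in which $K$ is vertical. In general position, finitely many levels $\Sigma_t$ contain a single nondegenerate tangency with $S$ or a single puncture of $S$, and the other levels are \emph{regular}. Call a regular level \emph{high} if some curve of $S\cap\Sigma_t$ is essential in $\Sigma_t$ and bounds a c-disk above $\Sigma_t$. Define \emph{low} in the same way with a c-disk below.

Suppose that $(\ast)$ fails at every regular level. Then $\Sigma_1$ is high and $\Sigma_{-1}$ is low. Moreover, every regular level is high or low. To see this, take a c-disk $D\subset S$ that is innermost among those bounded by essential curves of $\Sigma_t$. All curves of $\operatorname{int}(D)\cap\Sigma_t$ are inessential in $\Sigma_t$. If there are any, one of them bounds a c-disk $E\subset\Sigma_t$ whose interior misses $D$. Replace the subdisk of $D$ bounded by $\partial E$ with $E$, and push it off $\Sigma_t$. By parity the result is again a c-disk, and it has fewer curves of intersection. Repeating this gives a c-disk above or below $\Sigma_t$ with boundary $\partial D$.

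So there are a high level and a low level with at most one singular level between them. Crossing a singular level creates or deletes a trivial curve, performs one band move, or pushes one curve over a puncture. In each case the old curves can be isotoped off the new ones in the punctured sphere. Thus $\Sigma$ contains disjoint essential curves $c_+$ and $c_-$ bounding c-disks in $H_+$ and $H_-$. Some side of $c_+$ is disjoint from some side of $c_-$. By Lemma \ref{annulus}(2), these sides contain curves of $\V_+$ and $\V_-$ respectively. Hence $d(\Sigma)\leq 1$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{curves}}]
Among the positions of $\Sigma$ satisfying $(\ast)$, choose one that meets $S$ in the fewest curves. No component of $S\cap H_\pm$ is a boundary parallel c-disk or a boundary parallel unpunctured annulus. Otherwise we could push $\Sigma$ across the region of parallelism. This deletes some curves and does not move the others, so it preserves $(\ast)$.

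Every curve of $S\cap\Sigma$ is essential in $S$. If not, some component of $S\cap H_\pm$ is a c-disk. Its boundary is inessential in $\Sigma$ by $(\ast)$, so it is boundary parallel, which we have excluded. Every curve is also essential in $\Sigma$, since an innermost inessential one would contradict the c-incompressibility of $S$.

Suppose that three of the curves are parallel in $S-K$. Then some curve $c$ borders two unpunctured annuli of $S$ cut along $\Sigma$, one in $H_+$ and one in $H_-$. By Lemma \ref{annulus}(1), $c$ is disjoint from a curve of $\V_+$ and from a curve of $\V_-$. This gives $d(\Sigma)\leq2$, a contradiction.

For $n\geq2$, a sphere with $2n$ punctures holds at most $2n-3$ disjoint, pairwise non-parallel essential curves, so $|S\cap\Sigma|\leq 2(2n-3)$. For $n=1$ it has no essential curves.
\end{proof}

\section{Tangle Products}\label{products}

\begin{defin}[\cite{Blair2}]
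For $i=1,2$, let $K_i$ be a link in a copy of $S^3$. Delete the interior of a ball that meets $K_i$ in a trivial tangle of $n$ arcs, and call the remaining ball $B_i$. Glue $B_1$ to $B_2$ by any homeomorphism of their boundaries that matches the punctures. The resulting link $K=K_1\ast_S K_2$ is an \textbf{$n$-strand tangle product}, and $S=\partial B_1=\partial B_2$ is its \textbf{product sphere}.
\end{defin}

In \cite{Blair2} the deleted ball is described as a neighborhood of a star graph with its $n$ leaves on $K_i$. We use only that $K_1$ is obtained from $K$ by replacing $K\cap B_2$ with some trivial tangle, and symmetrically for $K_2$. The next result has no hypothesis on distance.

\begin{prop}\label{tree}
Let $K=K_1\ast_S K_2$ be an $n$-strand tangle product with $n\geq2$ and $S$ c-incompressible. If a $b$-bridge sphere $\Sigma$ for $K$ meets $S$ transversely in $r$ curves, then
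\[
\beta(K_1)+\beta(K_2)\leq b+n(2r+5).
\]
\end{prop}

\begin{proof}
Let $\Delta$ be the union of the bridge disks above and below $\Sigma$, in general position with respect to $S$, and consider the graph
\[
X=S\cap(\Sigma\cup\Delta).
\]

\emph{Step 1: all the punctures of $S$ lie in one component of $X$.}
The punctures lie in $X$ because $K\subset\Delta$. If they lay in different components, some curve in $S-X$ would separate two of them, and so would be nontrivial in $\pi_1(S-K)$. But this curve lies in $S^3-(\Sigma\cup\Delta)$, a pair of open balls missing $K$. The loop theorem then gives an unpunctured compressing disk for $S$. Its boundary is essential by parity, a contradiction.

Call this component $X_0$. An arc of $S\cap\Delta$ with both ends on $K$ would be a whole component of $X$ containing exactly two punctures, which is impossible as $n\geq2$. So $X_0$ consists of at most $r$ curves of $S\cap\Sigma$ and of arcs in $\Delta$ of two kinds: \emph{legs}, one from each puncture to $\Sigma$, and \emph{arches}, with both ends on $\Sigma$.

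\emph{Step 2: a star in $S$ with few critical points.}
The legs and arches in a bridge disk are disjoint. We can therefore draw each bridge disk as a vertical half-disk in which the legs are vertical segments missing the apex, and each arch has one critical point. Extend these drawings to identifications of $H_\pm$ with the two hemispheres of $S^3$. Now $\Sigma$ is a level of $h$, and $h|_K$ has $2b$ critical points, none of them on $S$.

Regard the curves in $X_0$ as the vertices of a connected graph whose edges are the arches, and choose a spanning tree. It has at most $r$ vertices, so it has a central vertex $c_0$ within $r/2$ edges of every other. Each curve has an annular neighborhood in $S$ foliated by level circles. Slit this annulus along a monotone arc missing the legs and arches, to get a rectangle. Attach to these rectangles thin bands in $S$ along the legs and along the arches of the tree. Their union is a disk.

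Fix a point $p$ inside the rectangle of $c_0$. Join each puncture to $p$ by an arc in this disk that follows its leg and then the path in the tree to $c_0$. These $2n$ arcs can be made disjoint except at $p$: in each rectangle other than that of $c_0$, all the arcs leave through the same band, so they can be run side by side. Call their union $\gamma$.

In the bands, take the arcs to be close parallel copies of the legs and arches. In each rectangle they enter and leave through the top and bottom edges, so they can be straightened to have at most one critical point each. In the rectangle of $c_0$ we do this so that they all reach $p$ from below; an arc that enters from the top turns once, underneath $p$. Each arc of $\gamma$ follows at most $r/2$ arches and visits at most $r/2+1$ rectangles. It therefore has at most $r+1$ interior critical points.

\emph{Step 3: closing up the factors.}
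Push $\gamma$ slightly into $B_2$, keeping the punctures fixed. It becomes the cone on the punctures for a cone structure on the ball $B_2$. Shrinking $B_2$ radially toward the cone point shows that $K_1$ is isotopic to the union of
\[
K\cap B_1,\qquad \gamma-N,\qquad\text{and a trivial tangle in }N,
\]
where $N$ is a small ball about $p$. Since $\gamma$ reaches $p$ from below, we may take $N$ to be a half-ball whose level base contains all $2n$ endpoints of this tangle. Any such trivial tangle is parallel to $n$ disjoint arcs in the base, so it can be drawn with $n$ maxima and no other critical points.

Smoothing the corner at each puncture adds at most one critical point. If $e_i$ is the number of critical points of $K$ in $B_i$, we obtain
\[
2\beta(K_1)\leq e_1+2n(r+2)+n.
\]
Pushing $\gamma$ into $B_1$ instead gives the same inequality for $K_2$ and $e_2$. Add the two and use $e_1+e_2=2b$.
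\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Take a minimal bridge sphere $\Sigma$ of distance at least three, positioned as in Theorem \ref{curves}. If $n\geq2$, Proposition \ref{tree} with $b=\beta(K)$ and $r\leq4n-6$ gives
\[
\beta(K_1)+\beta(K_2)\leq\beta(K)+n(8n-7).
\]
If $n=1$, then $S$ lies in a trivial tangle and so bounds a ball meeting $K$ in an unknotted arc. One factor is then the unknot and the other is $K$, and the inequality holds with equality.
\end{proof}

\begin{rmk}
Blair noted in \cite{Blair2} that his constant could be lowered, but expected his methods to give nothing better than a quadratic. The error here is quadratic too, since $2n$ strands travel along a tree whose size is linear in $n$. We make no claim that it is sharp for $n\geq2$.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{BS} D. Bachman and S. Schleimer, \emph{Distance and bridge position}, Pacific J. Math. 219 (2005), 221--235.

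\bibitem{Blair1} R. Blair, \emph{Bridge number and Conway products}, Algebr. Geom. Topol. 10 (2010), 789--823.

\bibitem{Blair2} R. Blair, \emph{Bridge number and tangle products}, Algebr. Geom. Topol. 13 (2013), 1125--1141. Our references are to the version arXiv:1108.5640.

\bibitem{Jaco} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem{Jang} Y. Jang, \emph{Distance of bridge surfaces for links with essential meridional spheres}, Pacific J. Math. 267 (2014), no. 1, doi:10.2140/pjm.2014.267.121.

\bibitem{ST} M. Scharlemann and M. Tomova, \emph{Conway products and links with multiple bridge surfaces}, Michigan Math. J. 56 (2008), 113--144.

\bibitem{Schubert} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.

\bibitem{Schultens1} J. Schultens, \emph{Additivity of bridge numbers of knots}, Math. Proc. Cambridge Philos. Soc. 135 (2003), 539--544.

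\bibitem{Schultens2} J. Schultens, \emph{Heegaard genus formula for Haken manifolds}, arXiv:math/0108028.

\end{thebibliography}
\end{document}
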